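\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\e}{{\sf e}}
\newcommand{\f}{{\sf f}}
\newcommand{\D}{{\sf D}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\mathbb U}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bW}{\mathbb W}
\newcommand{\ts}{\textstyle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
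\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Universality of regular superpotential algebras]
{On the universality of regular superpotential algebras\\ and of their quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Koszul algebra of global dimension at most $d$ is a retract of a Koszul Calabi-Yau algebra of dimension $d+1$. Consequently, Artin-Schelter regular algebras of dimension $3$, with no condition on growth, need not be domains or graded coherent, and it is undecidable whether a cubic superpotential defines a Koszul Artin-Schelter regular algebra. We also show that, up to a factor of scalars, every finitely presented involutory Hopf algebra is the quantum group $\cH(\e,\f)$ of Chirvasitu, Walton and Wang for a pair of Koszul Calabi-Yau domains of dimension $3$. Finally, $\cH(\e,\f)$ can be non-Noetherian even for two skew polynomial rings.
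\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We work over a field $\kk$, and $\otimes$ means $\otimes_\kk$. The aim of this paper is to find out how strongly Artin-Schelter regularity constrains a Koszul algebra and its quantum symmetries. A connected graded algebra $A$ is {\it Artin-Schelter \textnormal{(}AS\textnormal{)}-regular of dimension $d$} if it has global dimension $d$ and if, on both sides, $\Ext^i_A(\kk,A)$ is $\kk$ for $i=d$ and is $0$ otherwise. As in \cite{CWW,RvdB,Zhang}, and in contrast to \cite{AS}, polynomial growth is not part of the definition.

\medbreak By a theorem of Dubois-Violette \cite{DV}, a Koszul AS-regular algebra is the superpotential algebra $A(\f,2)$ of a preregular form $\f$. Chirvasitu, Walton and Wang \cite{CWW} attached to a pair of such forms a Hopf algebra $\cH(\e,\f)$, which coacts universally on $A(\e,2)$ and $A(\f,2)$. They proposed it as a quantum group that might share the good behavior of these two algebras. In dimension $2$ the algebras themselves are well understood. They are given by the nondegenerate bilinear forms, they are domains \cite{Zhang}, and they are graded coherent \cite{Piontkovski}. For their quantum groups see \cite{WW}. In dimension at least $3$ there are three basic questions.
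\begin{enumerate}
\item[(1)] Is an AS-regular algebra a domain? Is it graded coherent? (See \cite{ATV} and the survey \cite{Rogalski}.)
\item[(2)] Which preregular forms define Koszul AS-regular algebras? (See \cite[Section~2]{CWW}, and \cite{BS,Bocklandt}.)
\item[(3)] Which homological and ring-theoretic properties pass from $A(\e,2)$ and $A(\f,2)$ to $\cH(\e,\f)$? (This is the motivating question of \cite{CWW}.)
\end{enumerate}

Our main result identifies the retracts of Koszul AS-regular algebras.

\begin{theorem}[Theorem~\ref{T:retract}]\label{T:intro1}
Let $d\geq 1$.
\begin{enumerate}
\item[(a)] Every Koszul algebra of global dimension at most $d$ is a retract of a Koszul Calabi-Yau algebra of dimension $d+1$.
\item[(b)] Conversely, every proper retract of a Koszul AS-regular algebra of dimension $d+1$ is Koszul of global dimension at most $d$.
\end{enumerate}
\end{theorem}

So the Gorenstein condition rules out no defect that is detected on a retract. This answers question (1), and it shows that question (2) has no effective answer.

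\begin{theorem}\label{T:intro2} \
\begin{enumerate}
\item[(a)] \textnormal{[}Theorem~\ref{T:zerodiv}\textnormal{]} Over every field and in every dimension $d\geq3$, there is a Koszul Calabi-Yau algebra with nonzero nilpotent elements, and there is one that is not graded coherent.
\medskip
\item[(b)] \textnormal{[}Theorem~\ref{T:undec}\textnormal{]} In characteristic $0$, no algorithm decides whether a preregular cubic superpotential $\f$ with rational coefficients makes $A(\f,2)$ Koszul AS-regular. Moreover, on a space of dimension $17$, the superpotentials that do so form a set that is not constructible.
\end{enumerate}
\end{theorem}

To our knowledge, no AS-regular algebra with zero divisors was known before. Example~\ref{Ex:eight} displays one with eight generators. Non-coherent examples of dimension at least $4$ are easy to obtain from tensor products, so for coherence the new case is dimension $3$. The algebras in part (a) have exponential growth (Remark~\ref{R:growth}). We do not settle whether AS-regular algebras of polynomial growth are Noetherian domains.

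\medbreak Next we answer question (3).

\begin{theorem}\label{T:intro3} \
\begin{enumerate}
\item[(a)] \textnormal{[}Theorem~\ref{T:Hopf}\textnormal{]} Let $\kk$ be infinite of characteristic different from $3$, and let $K$ be a Hopf algebra with $S^2=\id$ that is finitely presented as an algebra. Then there are Koszul Calabi-Yau domains $A(\e,2)$ and $A(\f,2)$ of dimension $3$ such that
$$\cH(\e,\f)\cong K\otimes\kk[z^{\pm1}]\quad\text{as Hopf algebras.}$$
\item[(b)] \textnormal{[}Theorem~\ref{T:pair}\textnormal{]} Let $\mathrm{char}\,\kk\neq2$ and $n\geq5$. For the polynomial ring and the $(-1)$-skew polynomial ring in $n$ variables, $\cH(\e,\f)$ has exponential growth and is Noetherian on neither side.
\end{enumerate}
\end{theorem}

The factor $\kk[z^{\pm1}]$ is the coaction by scalars. The hypotheses on $K$ in part (a) are natural: for Calabi-Yau algebras of dimension $3$, the special linear quotient $\cS(\e,\f)$ is always finitely presented and involutory \cite[Section~6.1]{CWW}.

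\medbreak Theorem~\ref{T:intro1} is an algebraic counterpart of the reflection group trick of Davis, which makes each finite aspherical complex a retract of a closed aspherical manifold \cite[Chapter~11]{Davis}. Our proof is different and has two steps. The first, which is the new one, embeds a Koszul algebra $B$ in a Koszul algebra $B^\sharp$ for which $\Ext^*(\kk,B^\sharp)$ lies in a single degree, as for the duality groups of Bieri and Eckmann \cite{BE}. The second takes a trivial extension of the Koszul dual. That step is Koszul dual to Keller's Calabi-Yau completion \cite{Keller}, and it appears in \cite{GI} for quivers and in \cite{DAV,MSS} for commutative rings. The idea of encoding undecidable problems in the global dimension of a quadratic algebra is due to Anick \cite{Anick}.

\medbreak Raedschelders and Van den Bergh showed that the comodule category of Manin's Hopf algebra of a Koszul AS-regular algebra depends only on the dimension \cite[Theorem~7.2.3]{RvdB}. Thus the algebra of Example~\ref{Ex:eight} is quantum-symmetrically equivalent, in the sense of \cite{HNUVVW}, to the polynomial ring in three variables. That equivalence therefore preserves neither the absence of zero divisors nor, by Theorem~\ref{T:intro2}(a), coherence.

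\section{Preregular forms, Koszul duality, and retracts}

This section fixes notation and collects the known results that we use.

\begin{notation}\label{N:main} \
\begin{itemize}
\item Graded algebras are connected and locally finite, and $h_M(t)$ is the Hilbert series of $M$.
\smallskip
\item $B^!$ is the quadratic dual of a quadratic algebra $B$. We view $(B^!_a)^*$ as a subspace of $B_1^{\otimes a}$.
\smallskip
\item $B$ is a {\it retract} of $A$ if there are maps of graded algebras $B\to A\to B$ composing to the identity. It is {\it proper} if $B\to A$ is not onto.
\smallskip
\item $V$ is a vector space with basis $v_1,\dots,v_n$. We identify $m$-linear forms with tensors, so that $\f\in V^{\otimes m}$ and $\e\in(V^*)^{\otimes m}$.
\smallskip
\item $A(\f,2)$ is the quotient of $TV$ by the contractions of $\f$ with $m-2$ covectors in the first $m-2$ places.
\smallskip
\item A {\it cubic superpotential} is a tensor $\f\in V^{\otimes3}$ fixed by cyclic rotation. It is {\it preregular} if $\nu\mapsto(\nu\otimes\id\otimes\id)(\f)$ is injective on $V^*$.
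\smallskip
\item $\cyc(w)$ is the sum of the three cyclic rotations of $w\in V^{\otimes3}$.
\end{itemize}
\end{notation}

\begin{proposition}\label{P:Frob}
A Koszul algebra $A$ is AS-regular of dimension $m$ if and only if $A^!$ is Frobenius with socle in degree $m$ \cite[Proposition~5.10]{Smith}. In that case, let $\lambda:A^!_m\to\kk$ be an isomorphism.
\begin{enumerate}
\item[(a)] We have $A=A(\f,2)$, where $\f(\xi_1,\dots,\xi_m)=\lambda(\xi_1\cdots\xi_m)$ \cite[Theorem~11]{DV}.
\item[(b)] $A$ is Calabi-Yau if and only if $\lambda(xy)=(-1)^{|x||y|}\lambda(yx)$ whenever $|x|+|y|=m$ \cite[Theorem~9.2]{VdB}. \qed
\end{enumerate}
\end{proposition}

\begin{lemma}\label{L:retract}
Let $B$ be a retract of $A$.
\begin{enumerate}
\item[(a)] We have $\gldim B\leq\gldim A$, and $B$ is Koszul if $A$ is.
\item[(b)] If $A$ is graded right coherent, then so is $B$. The same holds on the left.
\end{enumerate}
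\end{lemma}

\begin{proof}
(a) The bigraded space $\Tor^B(\kk,\kk)$ is a direct summand of $\Tor^A(\kk,\kk)$.

\smallskip
(b) Take homogeneous $x_1,\dots,x_r\in B$. The solutions of $\sum x_ia_i=0$ in $A^r$ form a finitely generated module. The retraction takes a generating set of it to a generating set for the solutions in $B^r$.
\end{proof}

\begin{definition}[$\cH(\e,\f)$, $\cS(\e,\f)$] \cite[Section~6.1]{CWW}\label{D:H}
For preregular $m$-linear forms $\e$ and $\f$, the Hopf algebra $\cH(\e,\f)$ is generated by the entries of a matrix $\bU=(u_{ij})$ and by grouplike elements $\D_\e^{\pm1}$, $\D_\f^{\pm1}$. Its comultiplication is $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$, and its relations are
\begin{align}
\ts\sum_{i_1,\dots,i_m}\e_{i_1\cdots i_m}\,u_{i_1j_1}\cdots u_{i_mj_m}&=\e_{j_1\cdots j_m}\D_\e,\label{E:e}\\
\ts\sum_{i_1,\dots,i_m}\f_{i_1\cdots i_m}\,u_{j_1i_1}\cdots u_{j_mi_m}&=\f_{j_1\cdots j_m}\D_\f^{-1}.\label{E:f}
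\end{align}
We put $\cS(\e,\f)=\cH(\e,\f)/(\D_\e-1,\D_\f-1)$.
\end{definition}

For the coaction $v_j\mapsto\sum_iv_i\otimes u_{ij}$, the relations say that $\e$ is a comodule map onto a line and that $\f$ spans a subcomodule.

\section{The Calabi-Yau algebra associated to a Koszul algebra}

Here we prove Theorem~\ref{T:intro1}. Fix an integer $d\geq1$.

\subsection{The algebra $B^\sharp$}

For $a\geq0$ let $P_a=\kk[t_1,\dots,t_{a+d}]$. If $p$ is a polynomial, let $p^{[a]}$ be the result of replacing each $t_i$ by $t_{i+a}$.

\begin{definition}[$B^\sharp$]
For a graded algebra $B$, let $B^\sharp=\bigoplus_{a\geq0}B_a\otimes P_a$, with product
$$(x\otimes p)(x'\otimes p')=xx'\otimes p\,p'^{[a]}\qquad(x\in B_a).$$
We give $x\otimes p$ the degree $a+\deg p$.
\end{definition}

This is an associative graded algebra. The map $x\mapsto x\otimes1$ and the specialization $t_i\mapsto0$ make $B$ a retract of $B^\sharp$.

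The summand with $a=0$ is a polynomial ring $Y=\kk[y_1,\dots,y_d]$, where $y_i=1\otimes t_i$. Each $P_a$ is a $Y$-bimodule, on which $y_i$ acts by $t_i$ from the left and by $t_{a+i}$ from the right. It is free on either side, and hence so is $B^\sharp$. The variables common to $P_a$ and $P_b^{[a]}$ are exactly $t_{a+1},\dots,t_{a+d}$. Therefore
\begin{equation}\label{E:PP}
P_a\otimes_YP_b\cong P_{a+b},\qquad p\otimes p'\mapsto p\,p'^{[a]}.
\end{equation}
We also record that
\begin{equation}\label{E:shift}
y_{i+1}x=xy_i\qquad(x\in B_1,\ 1\leq i<d).
\end{equation}

\begin{proposition}\label{P:sharp}
Let $B$ be Koszul with $\gldim B\leq d$, and put $C=B^\sharp$.
\begin{enumerate}
\item[(a)] $C$ is Koszul of global dimension $d$, and $h_{C^!}(t)=\sum_{a=0}^d(\dim B^!_a)\,t^a(1+t)^{d-a}$.
\item[(b)] For the trivial left module we have $\Ext^i_C(\kk,C)=0$ whenever $i\neq d$.
\end{enumerate}
\end{proposition}

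\begin{proof}
Let $K_a=(B_a^!)^*$, placed in degree $a$. The Koszul complex
$$0\to B\otimes K_d\to\cdots\to B\otimes K_1\to B\otimes K_0\to\kk\to0$$
is exact. Tensor its component of degree $m$ with $P_m$, and take the sum over all $m$. By \eqref{E:PP}, the term with index $a$ becomes
$$\ts\bigoplus_mB_{m-a}\otimes K_a\otimes P_m\;\cong\;(C\otimes_YP_a)\otimes K_a,$$
and the term $\kk$ becomes $Y$.

An element $x'\otimes p'$ of $B_b\otimes P_b$ acts from the left by $x\otimes\kappa\otimes p\mapsto x'x\otimes\kappa\otimes p'p^{[b]}$. The element $y_i$ acts from the right on the $m$-th summand by $t_{m+i}$. The differential is left $B$-linear and does not involve $P_m$, so it commutes with both actions. We thus have a bounded exact complex of $(C,Y)$-bimodules that are free as right $Y$-modules. It remains exact after applying $-\otimes_Y\kk$.

For $a\leq d$, the left $Y$-module $P_a\otimes_Y\kk=\kk[t_1,\dots,t_a]$ is
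$$Y_a:=Y/(y_{a+1},\dots,y_d).$$
Writing $N_a=C\otimes_YY_a$, we obtain an exact sequence of left $C$-modules
\begin{equation}\label{E:res}
0\to N_d\otimes K_d\to\cdots\to N_1\otimes K_1\to N_0\otimes K_0\to\kk\to0.
\end{equation}

\smallskip
(a) As $C$ is a free right $Y$-module, $\Tor^C_j(\kk,N_a)=\Tor^Y_j(\kk,Y_a)$. This space has dimension $\binom{d-a}{j}$ and lies in degree $j$. The sequence \eqref{E:res} gives a spectral sequence
$$E^1_{a,j}=\Tor_j^C(\kk,N_a)\otimes K_a\;\Longrightarrow\;\Tor^C_{a+j}(\kk,\kk).$$
Here $E^1_{a,j}$ lies in internal degree $a+j$. So all differentials vanish, and $\Tor_i^C(\kk,\kk)$ lies in degree $i$ and has the stated dimension.

\smallskip
(b) For the same reason, $\Ext^j_C(N_a,C)=\Ext^j_Y(Y_a,C)$. Since $C$ is also a free left $Y$-module, this vanishes unless $j=d-a$. Hence the spectral sequence
$$\Ext^j_C(N_a\otimes K_a,C)\;\Longrightarrow\;\Ext_C^{a+j}(\kk,C)$$
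is concentrated in total degree $d$.
\end{proof}

\subsection{Trivial extensions}

\begin{definition}[$F(C)$]
Let $C$ be Koszul of global dimension $d$, and put $G=C^!$. Let $M$ be the graded $G$-bimodule with $M_j=G_{d+1-j}^*$ for $1\leq j\leq d+1$ and
$$(x\cdot\phi\cdot y)(g)=(-1)^{d|x|}\phi(ygx).$$
We define $F(C)=G\oplus M$ to be the trivial extension, in which $M^2=0$.
\end{definition}

\begin{proposition}\label{P:triv}
Suppose that $\Ext^i_C(\kk,C)=0$ for $i\neq d$. Then $F=F(C)$ is Koszul, and $F^!$ is a Koszul Calabi-Yau algebra of dimension $d+1$ having $C$ as a retract.
\end{proposition}

\begin{proof}
We first show that $\Tor^G_j(M,\kk)$ lies in degree $j+1$. Let $\{c_s\}$ and $\{\xi_s\}$ be dual bases of $C_1$ and $G_1$. Applying $\Hom_C(-,C)$ to the Koszul complex of $C$ gives $G\otimes C$ with differential
$$\ts g\otimes c\mapsto\sum_s\xi_sg\otimes c_sc.$$
By assumption this complex is exact at $G_i\otimes C_j$ for $i\neq d$. Its graded dual is the tensor product of the right module $M$ with the Koszul complex $G\otimes C^*_\bullet$ of $G$, so the dual computes $\Tor^G(M,\kk)$. The term $G_i^*\otimes C_j^*$ has homological degree $j$ and internal degree $d+1-i+j$. For $i=d$ the latter is $j+1$, as claimed.

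Next we show that $F$ is Koszul, by a standard argument (cf. \cite[Chapter~2, Section~5]{PP}). Consider the left $F$-modules $Q_q=\Tor_q^G(F,\kk)$. We have $Q_0=\kk\oplus M_1$. For $q>0$ the module $Q_q$ lies in degree $q+1$, so it is a sum of trivial modules. There is a change of rings spectral sequence
$$E^2_{p,q}=\Tor_p^F(\kk,Q_q)\;\Longrightarrow\;\Tor^G_{p+q}(\kk,\kk).$$
Let $p\geq1$, and assume that $\Tor^F_{p'}(\kk,\kk)$ lies in degree $p'$ for all $p'<p$. The differentials leaving $E^2_{p,0}$ land in subquotients of $E^2_{p-r,r-1}$ with $r\geq2$, and these lie in degree $p$. The abutment lies in degree $p$ as well, and therefore so does $\Tor_p^F(\kk,Q_0)$. The exact sequence
$$\Tor^F_p(\kk,Q_0)\to\Tor^F_p(\kk,\kk)\to\Tor^F_{p-1}(\kk,\kk)\otimes M_1$$
now puts $\Tor_p^F(\kk,\kk)$ in degree $p$. By induction, $F$ is Koszul.

Define $\lambda$ on $F_{d+1}=G_0^*$ by $\lambda(\phi)=\phi(1)$. For $x\in G_i$ and $\phi\in G_i^*$ we have $\lambda(\phi x)=\phi(x)$ and $\lambda(x\phi)=(-1)^{di}\phi(x)$. So $F$ is Frobenius. Since $di\equiv i(d+1-i)$ modulo $2$, the algebra $F^!$ is Calabi-Yau of dimension $d+1$ by Proposition~\ref{P:Frob}. Finally, $G$ is a retract of $F$, so $C=G^!$ is a retract of $F^!$.
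\end{proof}

\begin{theorem}\label{T:retract} \
\begin{enumerate}
\item[(a)] Let $B$ be Koszul with $\gldim B\leq d$. Then $A=F(B^\sharp)^!$ is a Koszul Calabi-Yau algebra of dimension $d+1$, and $B$ is a retract of $A$. The number of generators of $A$ is $\dim B_1+d+\dim B^!$.
\item[(b)] A proper retract of a Koszul AS-regular algebra of dimension $d+1$ is Koszul of global dimension at most $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Combine Propositions~\ref{P:sharp} and~\ref{P:triv}. With $G=(B^\sharp)^!$, the number of generators is $\dim G_1+\dim G_d$, which is read off from Proposition~\ref{P:sharp}(a).

\smallskip
(b) Let $B$ be a retract of such an algebra $A$. By Lemma~\ref{L:retract}, $B$ is Koszul and $\gldim B\leq d+1$. If equality holds, then the surjection $A^!\to B^!$ is nonzero on the socle of $A^!$. Every nonzero graded ideal of $A^!$ contains the socle, so this surjection is bijective. Then $B=A$.
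\end{proof}

\begin{remark}\label{R:growth}
We have $h_{B^\sharp}(t)=(1-t)^{-d}\,h_B\big(t/(1-t)\big)$. If $B\neq\kk$ is Koszul of finite global dimension, then $B_a\neq0$ for all $a$, and this series has radius of convergence at most $1/2$. So $B^\sharp$ and $A$ have exponential growth.
\end{remark}

\section{Superpotential algebras of dimension three}

In this section we make the case $d=2$ explicit and deduce Theorem~\ref{T:intro2}.

\begin{definition}[$\f_B$]
Let $B=TB_1/(R)$ be any quadratic algebra, and let $y_1,y_2$ be new variables. Let $\rho_1,\dots,\rho_r$ be the list consisting of
\begin{itemize}
\item a basis of $R$,
\item the tensors $y_2x-xy_1$, with $x$ in a basis of $B_1$, and
\item the tensor $y_1y_2-y_2y_1$.
\end{itemize}
With further variables $z_1,\dots,z_r$, we put $\f_B=\cyc(\sum_sz_s\rho_s)$.
\end{definition}

\begin{lemma}\label{L:fB}
The superpotential $\f_B$ is preregular, and $B$ is a retract of $A(\f_B,2)$. If $\gldim B\leq2$, then $A(\f_B,2)$ is Koszul and Calabi-Yau of dimension $3$.
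\end{lemma}

\begin{proof}
Suppose that a covector $\nu$ contracts $\f_B$ to zero. The terms with no $z_s$ give $\nu(z_s)=0$ for all $s$. The terms containing $z_r$ give $\nu(y_1)=\nu(y_2)=0$. If $\rho_s=y_2x-xy_1$, then the coefficient of $z_sy_2$ gives $\nu(x)=0$. So $\f_B$ is preregular.

The relations of $A(\f_B,2)$ are the $\rho_s$, together with tensors all of whose monomials contain some $z_s$. So there is a map $B\to A(\f_B,2)$, and sending all $y_i$ and $z_s$ to zero retracts it.

A quadratic algebra $B$ with $\gldim B\leq2$ is Koszul. Take $d=2$ and $G=(B^\sharp)^!$. The $\rho_s$ are independent relations of $B^\sharp$ by \eqref{E:shift}, and $r=\dim G_2$ by Proposition~\ref{P:sharp}(a). So they form a basis of $M_1=G_2^*$, and we let the $z_s$ be the dual basis. In $F(B^\sharp)$, a product of three generators from $G_1\cup M_1$ vanishes unless exactly one lies in $M_1$. Also $\lambda(\rho_s\xi\eta)=\langle\rho_s,\xi\otimes\eta\rangle$ for $\xi,\eta\in G_1$. Thus the form in Proposition~\ref{P:Frob}(a) is $\f_B$, and Theorem~\ref{T:retract} applies.
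\end{proof}

\subsection{Zero divisors and coherence}

\begin{example}\label{Ex:eight}
The monomial algebra $B=\kk\langle a,b\rangle/(ab)$ has global dimension $2$, since the word $ab$ does not overlap itself. Here
$$\f_B=\cyc\big(z_1ab+z_2(y_2a-ay_1)+z_3(y_2b-by_1)+z_4(y_1y_2-y_2y_1)\big).$$
So the algebra on $a,b,y_1,y_2,z_1,\dots,z_4$ with relations
\[
\begin{array}{lll}
ab=0,&\qquad&bz_1+z_2y_2=y_1z_2,\\
y_2a=ay_1,&&z_1a+z_3y_2=y_1z_3,\\
y_2b=by_1,&&z_2a+z_3b=y_2z_4-z_4y_2,\\
y_1y_2=y_2y_1,&&az_2+bz_3=y_1z_4-z_4y_1
\end{array}
\]
is Koszul and Calabi-Yau of dimension $3$, over any field. It contains $B$, so $ba\neq0$ and $(ba)^2=0$.
\end{example}

\begin{theorem}\label{T:zerodiv}
For every $d\geq3$ there is a Koszul Calabi-Yau algebra of dimension $d$ with nonzero nilpotent elements. There is also one that is graded coherent on neither side.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:retract} and Lemma~\ref{L:retract}(b), it is enough to find Koszul algebras of global dimension $2$ with these properties. Example~\ref{Ex:eight} gives the first.

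For the second we use the familiar algebra $B=\kk\langle a_1,a_2\rangle\otimes\kk\langle b_1,b_2\rangle$. Let $N$ be the cyclic right module with generator $v$ and relations $va_1=vb_1$ and $va_2=vb_2=0$. Then $va_1^ja_2=vb_1^ja_2=va_2b_1^j=0$ and $va_1^jb_2=0$, so the elements $va_1^j$ span $N$. They are independent, because $N$ maps onto $\kk[s]$ with $a_1,b_1$ acting by $s$ and $a_2,b_2$ by $0$. Hence
$$h_N(t)/h_B(t)=(1-2t)^2/(1-t).$$
If $B$ were graded right coherent, then $N$ would have a finite resolution by finitely generated free modules, and this quotient would be a polynomial. So $B$ is not graded right coherent. Since $B\cong B^{\rm op}$, it is not graded left coherent either.
\end{proof}

\subsection{Regularity is undecidable}

\begin{notation}\label{N:data}
Let $U$ be a vector space of dimension $r$, and let $M_1,\dots,M_s\in GL(U)$. Take $v_0\in U$ and $\phi\in U^*$ with $\phi(v_0)\neq0$, and put $U_0=\ker\phi$. Let $B$ be the quadratic algebra generated by $U$ and by letters $a_1,\dots,a_s,b,c$, with relations
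$$va_i=a_iM_i(v)\quad(v\in U),\qquad cv_0=0,\qquad vb=0\quad(v\in U_0).$$
For a word $w=a_{i_1}\cdots a_{i_j}$ put $M_w=M_{i_j}\cdots M_{i_1}$.
\end{notation}

\begin{proposition}\label{P:orbit}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\phi(M_wv_0)\neq0$ for every word $w$.
\item[(b)] $\gldim B\leq2$.
\item[(c)] $A(\f_B,2)$ is Koszul AS-regular.
\item[(d)] $B$ is Koszul.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas~\ref{L:fB} and~\ref{L:retract} give (b)$\Rightarrow$(c)$\Rightarrow$(d). For the rest we compute $h_B$.

Let $T$ be the algebra on $U$ and the $a_i$ with the first family of relations. These relations have no overlaps. So $T=\kk\langle a_1,\dots,a_s\rangle\otimes TU$ as a vector space, and its Hilbert series is $h=(1-st)^{-1}(1-rt)^{-1}$. Left multiplication by $v_0$ sends $w\otimes g$ to $w\otimes M_w(v_0)g$, so it is injective on $T$. Therefore
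$$h_{T/v_0T}=(1-t)h,\qquad h_{T/T\cdot U_0}=(1-(r-1)t)h.$$
The module $T/T\cdot U_0$ is the sum over all words $w$ of the spaces $w\otimes\big(\kk\oplus(TU\otimes U/U_0)\big)$. The kernel of $v_0$ on it is spanned by the words $w$ with $\phi(M_wv_0)=0$. Let $\kappa(t)$ count these words by length, and note that $\kappa(0)=0$. Then
$$h_{T/(v_0T+T\cdot U_0)}=(1-t)(1-(r-1)t)h+t\kappa(t).$$

The algebra $B$ is graded by words in $b$ and $c$. The component belonging to a word of length $m$ is a tensor product of $m+1$ quotients of $T$. In each factor we divide by $v_0T$ if it follows a letter $c$, and by $T\cdot U_0$ if it precedes a letter $b$. If $\kappa=0$, then
$$h_B=\sum_{m\geq0}h^{m+1}\big(t(1-t)+t(1-(r-1)t)\big)^m=\frac1{p(t)},\qquad p(t)=1-(r+s+2)t+r(s+1)t^2.$$
If $\kappa\neq0$, then $h_B$ differs from $1/p(t)$. The first difference occurs in degree $3+\operatorname{ord}\kappa\geq4$.

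Now $B$ has $r+s+2$ generators, and its relation space $R$ has dimension $r(s+1)$. So the kernel $Z$ of $B\otimes R\to B\otimes B_1$ has Hilbert series $p(t)h_B(t)-1$. Thus $Z=0$ if and only if $\kappa=0$, which proves (a)$\Leftrightarrow$(b). In every case $(B_3^!)^*=Z_3=0$, which proves (d)$\Rightarrow$(b).
\end{proof}

\begin{theorem}\label{T:undec}
Let $\mathrm{char}\,\kk=0$.
\begin{enumerate}
\item[(a)] No algorithm decides, for a preregular cubic superpotential $\f$ with rational coefficients, whether $A(\f,2)$ is Koszul AS-regular.
\item[(b)] There is a line $\{\f_\mu\}_{\mu\in\kk}$ of preregular cubic superpotentials on $\kk^{17}$ with the following property. For $\mu\neq1$, the algebra $A(\f_\mu,2)$ is Koszul AS-regular if and only if $\mu\notin\{2,4,8,\dots\}$. In particular, the set of superpotentials defining such algebras is not constructible.
\end{enumerate}
\end{theorem}

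\begin{proof}
(a) The modified Post correspondence problem is undecidable \cite[Section~8.5]{HU}. In this problem we are given pairs $(p_1,q_1),\dots,(p_s,q_s)$ of words in the digits $1$ and $2$, where we may assume $p_1\neq q_1$. We must decide whether $p_1p_{i_1}\cdots p_{i_j}=q_1q_{i_1}\cdots q_{i_j}$ for some indices $i_1,\dots,i_j$.

Following Paterson \cite{Paterson}, read words as decimal integers, and define on $U=\kk^3$
$$M_i(\alpha,\beta,\gamma)=\big(10^{|p_i|}\alpha+p_i\gamma,\ 10^{|q_i|}\beta+q_i\gamma,\ \gamma\big).$$
Put $v_0=(p_1,q_1,1)$ and $\phi(\alpha,\beta,\gamma)=\alpha-\beta$. The first two coordinates of $M_wv_0$ are the two concatenations. By Proposition~\ref{P:orbit}, the algebra $A(\f_B,2)$ is Koszul AS-regular exactly when the problem has no solution. Since $\f_B$ is computable from the pairs, the claim follows.

\smallskip
(b) Take $U=\kk^2$, $s=1$, $M_1=\mathrm{diag}(1,2)$, $v_0=(1,1)$ and $\phi(\alpha,\beta)=\mu\alpha-\beta$. Then $\phi(M_1^jv_0)=\mu-2^j$. The space $U_0$ is spanned by $(1,\mu)$, so $\f_\mu:=\f_B$ has degree one in $\mu$. The algebra $B$ has $5$ generators and $4$ relations, so $\f_B$ has $17$ variables. Now apply Proposition~\ref{P:orbit}, and recall that a constructible subset of a line is finite or cofinite.
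\end{proof}

\section{The Hopf algebras that arise as $\cH(\e,\f)$}

This section proves Theorem~\ref{T:intro3}(a). We exhibit a family of regular superpotentials with a free cubic parameter, and we store a presentation of $K$ in that parameter. Comodules are right comodules.

\begin{hypothesis}\label{H:K}
In this section $\kk$ is infinite with $\mathrm{char}\,\kk\neq3$, and $K$ is a Hopf algebra with $S^2=\id$ that is finitely presented as an algebra.
\end{hypothesis}

\subsection{Two preliminary results}

Variants of the first lemma appear in \cite{BS,SmithG2}.

\begin{lemma}\label{L:Ore}
Let $V=\kk a\oplus W$, and let $w_1,w_2,\dots$ be a basis of $W$. Let $q=\sum q_{kl}w_k\otimes w_l$ be nondegenerate with $q_{11}=0$, and let $g\in W^{\otimes3}$ be any superpotential. Then $\f=\cyc(a\otimes q)+g$ is preregular, and $A(\f,2)$ is a Koszul Calabi-Yau domain of dimension $3$.
\end{lemma}

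\begin{proof}
Put $n=\dim V$. Since $q$ is nondegenerate, the relation space $R$ has a basis consisting of $q$ and of tensors $aw_l-\sigma(w_l)a-\delta(w_l)$, where $\sigma\in GL(W)$ and $\delta(w_l)\in W^{\otimes2}$. So $\dim R=n$, and $\f$ is preregular.

Order the letters by $a>w_1>w_2>\cdots$. The leading words are the $aw_l$ and one word $w_1w_j$ with $j\neq1$. They have the single overlap $aw_1w_j$. The number of overlaps bounds $\dim\big((R\otimes V)\cap(V\otimes R)\big)$ from above, with equality exactly when the relations form a Gr\"obner basis. The intersection contains $\f$, so equality holds. Hence $A=A(\f,2)$ is Koszul, and $h_{A^!}=1+nt+nt^2+t^3$. As $\f$ is preregular and cyclic, $A^!$ is symmetric Frobenius, and Proposition~\ref{P:Frob} applies.

The normal words show that $A=\bigoplus_iA'a^i$ with $A'=TW/(q)$. So $A$ is an Ore extension of $A'$ whose endomorphism is bijective. The algebra $A'$ is a domain \cite{Zhang}, and hence so is $A$.
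\end{proof}

\begin{lemma}\label{L:present}
There are finite-dimensional $K$-comodules $Z_1,\dots,Z_N$, an integer $p\geq4$, and finitely many comodule maps $m:Z_i\otimes Z_j\to Z_l$ with the following properties.
\begin{enumerate}
\item[(a)] $Z_1,\dots,Z_p$ are the trivial comodule $\kk$, and the coefficients of the $Z_j$ generate $K$ as an algebra.
\item[(b)] The index sets $\{i,j,l\}$ of the maps $m$ have three elements, are pairwise distinct, and are not contained in $\{1,\dots,p\}$.
\item[(c)] Suppose that a Hopf algebra $L$ coacts on each $Z_j$, trivially for $j\leq p$, so that all the maps $m$ are $L$-colinear. Then these coactions are induced by a Hopf algebra map $K\to L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite-dimensional subcoalgebra $C\ni1$ that generates $K$. The relations among these generators follow from those of degree at most some $r$. Put $X=C^r$ and $Y=C^{2r}$. Then a linear map $\varphi$ from $Y$ to an algebra extends to an algebra map on $K$ as soon as
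\begin{equation}\label{E:mult}
\varphi(1)=1,\qquad\varphi(xx')=\varphi(x)\varphi(x')\quad(x,x'\in X).
\end{equation}

Regard $X$ and $Y$ as comodules via $\Delta$. As our comodules take $p=\max(4,\dim Y)$ trivial ones, two copies $X,X'$ of $X$, and two copies $Y,Y'$ of $Y$. The operators $y\mapsto\xi(y_{(1)})y_{(2)}$ with $\xi\in Y^*$ are comodule endomorphisms of $Y$. Choose a basis $E_1,E_2,\dots$ of this space of operators with $E_1=\id$. As our maps take
\begin{itemize}
\item the maps $E_\alpha:Z_\alpha\otimes Y\to Y'$,
\item the inclusions $Z_1\otimes X\to Y$ and $Z_1\otimes X'\to Y$,
\item the unit $Z_1\otimes Z_2\to Y$ and the multiplication $X\otimes X'\to Y$.
\end{itemize}
Then (a) and (b) hold.

In the situation of (c), the map $E_1$ identifies the coactions on $Y$ and $Y'$. This coaction $\rho$ commutes with all the $E_\alpha$, that is, $(\Delta\otimes\id)\rho=(\id\otimes\rho)\Delta$. Applying $\varepsilon$ in the middle factor gives $\rho=(\id\otimes\varphi)\Delta$, where $\varphi=(\varepsilon\otimes\id)\rho:Y\to L$ is a coalgebra map. The coactions on $X$ and $X'$ are restrictions of $\rho$. Colinearity of the unit and of the multiplication gives \eqref{E:mult}. So $\varphi$ extends to a bialgebra map $K\to L$.
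\end{proof}

\subsection{The pair of forms}

Put
$$\ts W=\bigoplus_{j=1}^N(Z_j\oplus Z_j^*),\qquad V=\kk a\oplus W.$$
Choose a basis $\{x\}$ of each $Z_j$, with dual basis $\{x^*\}$. Give $Z_j^*$ the dual coaction, which is the unique one making $\sum_xx\otimes x^*$ coinvariant, and let $a$ be coinvariant. For $j\leq p$, write $b_j^+$ and $b_j^-$ for the basis vectors of $Z_j$ and $Z_j^*$.

Let $\lambda_j,\mu_j\in\kk$ for $1\leq j\leq N$, and put $s_j=\lambda_j+\mu_j$ and $\tau=\sum_j(\dim Z_j)s_j$. Since $p\geq4$, the linear forms $\tau$ and $\tau\pm s_j$ are nonzero. As $\kk$ is infinite, we may choose the scalars so that
\begin{equation}\label{E:generic}
\lambda_j\mu_js_j\tau\neq0,\qquad\tau^2\neq s_j^2,\qquad\text{the $2N$ ratios $\lambda_j/s_j$, $\mu_j/s_j$ are distinct.}
\end{equation}

\begin{definition}[$\e$, $\f$]\label{D:ef}
Let $q=\sum_j\sum_x(x\otimes x^*+x^*\otimes x)$. Let $q'$ be the bilinear form on $W$ with $q'(x,x^*)=\lambda_j$ and $q'(x^*,x)=\mu_j$ for each basis vector $x$ of $Z_j$, all other values on basis vectors being zero. For each map $m:Z_i\otimes Z_j\to Z_l$ of Lemma~\ref{L:present}, put
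$$\ts t_m=\sum_{x,y}m(x\otimes y)\otimes y^*\otimes x^*\ \in\ Z_l\otimes Z_j^*\otimes Z_i^*.$$
Finally, put
$$\ts g=\sum b_i^\pm\otimes b_j^\pm\otimes b_l^\pm+\sum_m\cyc(t_m),\qquad\f=\cyc(a\otimes q)+g,\qquad\e=\cyc(a^*\otimes q').$$
The first sum runs over all ordered triples of distinct indices $i,j,l\leq p$ and all choices of the three signs.
\end{definition}

\begin{theorem}\label{T:Hopf}
The algebras $A(\e,2)$ and $A(\f,2)$ are Koszul Calabi-Yau domains of dimension $3$, and
$$\cH(\e,\f)\cong K\otimes\kk[z^{\pm1}],\qquad\cS(\e,\f)\cong K\otimes\kk[z]/(z^3-1)$$
as Hopf algebras, where $z$ is grouplike.
\end{theorem}

\begin{proof}
The first claim is Lemma~\ref{L:Ore}. Write $\cH=\cH(\e,\f)$.

\smallskip
{\it Step 1: a map $\pi:\cH\to K\otimes\kk[z^{\pm1}]$.} Since $S^2=\id$, a cyclic rotation of a $K$-coinvariant tensor is coinvariant, and both evaluation maps between $Z_j$ and $Z_j^*$ are colinear. So $\f$ is coinvariant and $\e$ is colinear. If $\bU_K$ is the coefficient matrix of the $K$-comodule $V$, we obtain a Hopf algebra map $\pi$ with
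$$\pi(\bU)=z\bU_K,\qquad\pi(\D_\e)=\pi(\D_\f^{-1})=z^3.$$

\smallskip
{\it Step 2: $\kk a$ and $W$ are $\cH$-subcomodules.} Let $\mathbb Q$ and $\mathbb Q'$ be the matrices of $q$ and $q'$, and put $\theta_{ij}=\sum_{k,l}\f_{ikl}\e_{klj}$. By Lemma~\ref{L:present}(b), every term of $g$ involves three distinct indices of summands. So $g$ contributes nothing to $\theta$. We find that $\theta$ acts on $a$ by $\tau$ and on $W$ by $\bQ(\bQ'+\bQ'^{T})$, which is the scalar $s_j$ on $Z_j\oplus Z_j^*$.

The full contraction of $\e$ with $\f$ is $3\tau\neq0$. So \eqref{E:e} and \eqref{E:f} give $\D_\e=\D_\f^{-1}=:\D$. We next use the two identities of \cite[Section~6.5]{CWW}. In each of the sums
$$\ts\sum\f_{ikl}\,\e_{k'l'j'}\,u_{i'i}u_{k'k}u_{l'l}u_{j'j},\qquad\sum\e_{j'k'l'}\,\f_{kli}\,u_{j'j}u_{k'k}u_{l'l}u_{i'i},$$
where $i'$ and $j$ are fixed, apply \eqref{E:e} or \eqref{E:f} to the first three factors and to the last three factors. As $\e$ and $\f$ are cyclic, this gives
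\begin{equation}\label{E:theta}
\D\,\theta\bU=\bU\theta\,\D,\qquad\D\,\bU\theta=\theta\bU\,\D.
\end{equation}
Hence $\theta^2\bU=\D^{-1}(\theta\bU)\theta\D=\bU\theta^2$. By \eqref{E:generic}, $\bU$ is block diagonal. Its blocks are a grouplike element $\zeta$ for $\kk a$ and a matrix $\bW$ for $W$.

\smallskip
{\it Step 3: every $Z_j$ and $Z_j^*$ is an $\cH$-subcomodule.} The components of \eqref{E:f} and \eqref{E:e} with one index equal to $a$ include
$$\zeta\,\bW\bQ\bW^T=\bQ\D,\qquad\bW\zeta\,\bQ\bW^T=\bQ\D,\qquad\zeta\,\bW^T\bQ'\bW=\bQ'\D.$$
The matrix $\bW$ is invertible, so by the first equation $\bQ\bW^T$ is invertible. The first two equations then give $\zeta\bW=\bW\zeta$. By the first equation again, $\zeta$ commutes with $\D$. So $\zeta$ is central.

Put $\gamma=\zeta^{-1}\D$ and $\Phi=\bQ\bQ'$. Computing $\bW\bQ\bW^T\bQ'\bW$ in two ways gives $\gamma\Phi\bW=\bW\Phi\gamma$. By \eqref{E:theta} we also have $\gamma\theta\bW=\bW\theta\gamma$. Therefore
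$$\Phi\bW\Phi^{-1}=\gamma^{-1}\bW\gamma=\theta\bW\theta^{-1},$$
and $\theta^{-1}\Phi$ commutes with $\bW$. This matrix acts by $\mu_j/s_j$ on $Z_j$ and by $\lambda_j/s_j$ on $Z_j^*$. The claim follows from \eqref{E:generic}.

\smallskip
{\it Step 4: the inverse of $\pi$.} By Step 3, each nonzero component of $\f$ in a tensor product of three summands of $V$ spans a subcomodule with grouplike element $\D$. Since $p\geq4$, any two of the vectors $b_j^\pm$ can be followed by the same two vectors to give terms of $g$. So all the $b_j^\pm$ have the same grouplike element $\zeta_0$, and $\zeta_0^3=\D$. The term $a\otimes b_1^+\otimes b_1^-$ gives $\zeta\zeta_0^2=\D$. Hence $\zeta_0=\zeta$ and $\D=\zeta^3$.

As $\zeta$ is central, the matrix $\zeta^{-1}\bU$ defines a second coaction of $\cH$ on $V$. For this coaction, $a$, the $b_j^\pm$, and all components of $\f$ are coinvariant. The components $a\otimes\sum_xx\otimes x^*$ show that $Z_j^*$ is the dual comodule of $Z_j$. By Lemma~\ref{L:present}(b), each $t_m$ is a component of $\f$, so each $m$ is colinear. Lemma~\ref{L:present}(c) now gives a Hopf algebra map $K\to\cH$ with $\bU_K\mapsto\zeta^{-1}\bU$. Extend it to $K\otimes\kk[z^{\pm1}]$ by $z\mapsto\zeta$. This map and $\pi$ are mutually inverse on generators. Setting $\D=1$ gives the description of $\cS(\e,\f)$.
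\end{proof}

\begin{corollary}\label{C:groups}
For every finitely presented group $\Gamma$, the group algebra $\kk[\Gamma\times\mathbb Z]$ is $\cH(\e,\f)$ for a pair of Koszul Calabi-Yau domains of dimension $3$. For such pairs, $\cH(\e,\f)$ may therefore have zero divisors, fail to be AS-Gorenstein, have infinite global dimension, or have unsolvable word problem.
\end{corollary}

\begin{proof}
Take $K=\kk\Gamma$. For the four properties use, in order, a nontrivial finite group, a free group of rank $2$, Thompson's group $F$, and a group with unsolvable word problem.
\end{proof}

\section{A non-Noetherian quantum group coacting on two skew polynomial rings}

The algebras of the previous section have exponential growth. Here we show that assuming $A(\e,2)$ and $A(\f,2)$ to be Noetherian does not make $\cH(\e,\f)$ Noetherian. Let $\mathrm{char}\,\kk\neq2$, and put
$$\ts\e=\sum_{\sigma\in S_n}\sgn(\sigma)\,v^*_{\sigma(1)}\otimes\cdots\otimes v^*_{\sigma(n)},\qquad\f=\sum_{\sigma\in S_n}v_{\sigma(1)}\otimes\cdots\otimes v_{\sigma(n)}.$$
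Then $A(\e,2)$ is the polynomial ring in $n$ variables, and $A(\f,2)$ is generated by $n$ pairwise anticommuting variables. This pair has the parameter $\lambda=-1$, which is the value excluded in \cite{AST} and in \cite[Section~7.2]{CWW}.

\begin{theorem}\label{T:pair}
If $n\geq5$, then $\cH(\e,\f)$ has exponential growth and is neither left nor right Noetherian.
\end{theorem}

\begin{proof}
The universal bialgebra with a balanced coaction on the two algebras has generators $u_{ij}$ and relations
\begin{equation}\label{E:bialg}
u_{ik}u_{jk}=u_{jk}u_{ik},\qquad u_{ik}u_{il}=-u_{il}u_{ik},\qquad[u_{ik},u_{jl}]+[u_{il},u_{jk}]=0
\end{equation}
for $i\neq j$ and $k\neq l$. Indeed, the left coaction on $A(\e,2)$ gives the first and third families, and the right coaction on $A(\f,2)$ gives the second and third. By \cite[Section~6.3]{CWW}, the relations \eqref{E:e} and \eqref{E:f} hold in this bialgebra, with $\D_\e$ and $\D_\f^{-1}$ replaced by
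$$\ts\sum_\sigma\sgn(\sigma)\,u_{\sigma(1)1}\cdots u_{\sigma(n)n}\qquad\text{and}\qquad\sum_\sigma u_{1\sigma(1)}\cdots u_{n\sigma(n)}.$$
So an upper triangular solution of \eqref{E:bialg} with invertible diagonal entries, in any algebra, defines an algebra map from $\cH(\e,\f)$.

Let $\cU$ be generated by elements $\xi_{ik}$, with $i\in\{1,2\}$ and $k\in\{3,4,5\}$, subject to
$$\xi_{ik}\xi_{jl}+\xi_{jl}\xi_{ik}+\xi_{il}\xi_{jk}+\xi_{jk}\xi_{il}=0\qquad\text{for all }i,j,k,l.$$
This is the quadratic dual of the coordinate ring of the Segre variety $\mathbb P^1\times\mathbb P^2$. That ring is Koszul \cite[Chapter~3]{PP}, with Hilbert series $(1+2t)/(1-t)^4$. Hence
$$h_\cU(t)=(1+t)^4/(1-2t).$$

Choose anticommuting involutions $X,Z\in M_2(\kk)$. In $E=M_2(\kk)\otimes M_2(\kk)$ put
$$\gamma_1=X\otimes1,\qquad\gamma_2=Z\otimes X,\qquad g_1=Z\otimes1,\qquad g_2=1\otimes Z.$$
These are involutions. The pairs $(\gamma_1,\gamma_2)$, $(g_1,\gamma_1)$ and $(g_2,\gamma_2)$ anticommute, and the other pairs commute. Define a matrix over $\cU\otimes E$ by
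$$u_{11}=g_1,\qquad u_{22}=g_2,\qquad u_{kk}=1\quad(k\geq3),\qquad u_{ik}=\xi_{ik}\gamma_i\quad(i\leq2<k\leq5),$$
with all other entries zero.

We check \eqref{E:bialg}. The first two families hold because $\xi_{ik}$ anticommutes with $\xi_{jk}$ and with $\xi_{il}$. The rows after the second have scalar entries, so the third family needs checking only for rows $1$ and $2$. If $k,l\in\{3,4,5\}$, its left side is a defining relation of $\cU$ times $\gamma_1\gamma_2$. In the remaining cases it holds because $g_1$ commutes with $g_2$ and $\gamma_2$, and $g_2$ commutes with $\gamma_1$.

Let $L$ be the image of $\cH(\e,\f)$ in $\cU\otimes E$. Let $L_m$ be the span of the products of $m$ of the elements $\xi_{ik}\gamma_i$. Then $L_mE=EL_m=\cU_m\otimes E$. So $\dim L_m\geq\dim\cU_m$, and $\cH(\e,\f)$ has exponential growth. Moreover, $\cU\otimes E=M_4(\cU)$ is a finitely generated $L$-module on each side. If $\cH(\e,\f)$ were Noetherian on one side, then $\cU$ would be too. This is impossible, since a one-sided Noetherian connected graded algebra has subexponential growth \cite[Theorem~0.1]{SZ}.
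\end{proof}

\end{document}
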